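\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PT}{\mathcal{P}}
\newcommand{\emp}{\varnothing}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\title{A cycle decomposition which gives the steady state of the PT chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60C05; Secondary 05A19, 60J10, 82C22}

\begin{document}

\begin{abstract}
In the partially asymmetric exclusion process (PASEP), particles enter a row
of $N$ sites at rate $\alpha$, hop right and left at rates $1$ and $q$, and
leave at rate $\beta$. Corteel and Williams lifted this process to a Markov
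chain on permutation tableaux, the PT chain, and proved that the steady state
probability of a tableau is proportional to its weight.

We give a short proof of their theorem. The moves of the PT chain split into
cycles of length $2$ and cycles of length $N+1$, the latter indexed by the
tableaux of the next smaller size. Along each cycle, weight times rate is
constant.
\end{abstract}

\maketitle

\section{Introduction}

The partially asymmetric exclusion process (PASEP) is one of the basic solvable
models of a system out of equilibrium. Particles are fed into the left end of a
row of $N$ sites and drained from the right end. In between they hop to vacant
neighboring sites, with left and right rates in the ratio $q:1$.

Derrida, Evans, Hakim and Pasquier \cite{DEHP} expressed the steady state by
their \emph{matrix ansatz}. For $q=0$, Duchi and Schaeffer \cite{DS} explained
it combinatorially by lifting the process to a larger chain. For general $q$,
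Corteel and Williams \cite{CW1} used the matrix ansatz to write each steady
state probability as a sum over \emph{permutation tableaux}. They then proved a
finer result \cite[Theorem 5.1]{CW2}: the PASEP lifts to a chain on these
tableaux, the \emph{PT chain}, in whose steady state each tableau has
probability proportional to its weight. (See \cite{W} for a survey.) Their
proof sorts the tableaux into four types and, for each type, lists and adds up
the transitions into and out of a tableau. Mandelshtam \cite[Section 7]{M}
extended this method to two species of particles.

The purpose of this note is to prove the same theorem without such lists. We
sort the moves of the chain rather than its states. Apart from moves which
undo each other in pairs, every move deletes a row or column, leaving a smaller
tableau $U$, and then inserts another. The moves with a given $U$ form a single
cycle, and for each of them the rate times the weight of the starting tableau
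is the weight of $U$. This already proves stationarity. We never divide the
tableaux into types, find the predecessors of a tableau, or compute its total
exit rate. We also prove that the steady state is unique, a point left implicit
in \cite{CW2}.

Several ingredients are borrowed. The chain is that of \cite{CW2}, and
Lemma~\ref{weights} condenses weight computations made there. Writing a
stationary flow as a sum of cycles is classical \cite{K}. For exclusion
processes this idea is implicit in the bijections on marked configurations used
by Duchi and Schaeffer \cite{DS} and by Brak, Corteel, Essam, Parviainen and
Rechnitzer \cite{BCEPR}, which are the closest precedents for our argument. Our
correspondence between deletions and insertions is, in the language of the
tree-like tableaux of \cite{ABN}, the one by which Laborde-Zubieta
\cite[Section 3.2]{LZ} counted occupied corners. What we add is the observation
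that the PT chain runs through all the insertions into a fixed tableau in one
cycle of constant flow.

Sections \ref{pasep} and \ref{tableaux} recall the PASEP and permutation
tableaux, and Section \ref{chain} recalls the PT chain. Section \ref{steady}
contains the theorem and its proof. Nothing is assumed beyond the elementary
theory of finite Markov chains.

\section{The PASEP}\label{pasep}

Fix $N\ge1$, $0<\alpha,\beta\le1$ and $0\le q\le1$. We specify a Markov chain
by its \emph{moves} and their \emph{rates}. In one time step an available move
of rate $\rho$ is made with probability $\rho/(N+1)$, and with the remaining
probability the chain stays put. Moves of rate $0$ are allowed, and $0^0=1$.

\begin{definition}
The \emph{PASEP} has state space $\{\circ,\bullet\}^N$. Its moves, for any
words $A$ and $B$, are
\[
{\circ}B\xrightarrow{\alpha}{\bullet}B,\qquad
A{\bullet}{\circ}B\xrightarrow{1}A{\circ}{\bullet}B,\qquad
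A{\bullet}\xrightarrow{\beta}A{\circ},\qquad
A{\circ}{\bullet}B\xrightarrow{q}A{\bullet}{\circ}B.
\]
We call them an \emph{entry}, a \emph{right hop}, an \emph{exit} and a
\emph{left hop}.
\end{definition}

\section{Connection with permutation tableaux}\label{tableaux}

A \emph{shape} is a Young diagram with row lengths
$\lambda_1\ge\dots\ge\lambda_r\ge0$ from top to bottom, where $r\ge1$. Empty
rows count as rows, and the \emph{half-perimeter} is $r+\lambda_1$. A
\emph{corner} is a box with no box below it and none to its right.

\begin{definition}[\cite{SW}]
A \emph{permutation tableau}, or just \emph{tableau}, is a filling of a shape
with $0$'s and $1$'s in which every column contains a $1$, and no $0$ has both
a $1$ above it in its column and a $1$ to its left in its row.
\end{definition}

If an entry has a $1$ somewhere above it, we call it \emph{superfluous} when it
is a $1$ and \emph{restricted} when it is a $0$. The \emph{weight} of a tableau
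$T$ is
\[
\wt(T)=q^{\rk(T)}\alpha^{-f(T)}\beta^{-u(T)},
\]
where $\rk(T)$ counts the superfluous $1$'s, $f(T)$ counts the $1$'s in the top
row, and $u(T)$ counts the rows below the top row which have no restricted $0$.
Let $\PT_N$ be the set of tableaux of half-perimeter $N+1$, and let
$Z_N=\sum_{T\in\PT_N}\wt(T)$.

The southeast border of $T\in\PT_N$, read from its northeast end, has $N+1$
steps, the first of which goes south. Discard that step, and record $\bullet$
for each further south step and $\circ$ for each west step. The result is a
state $\pr(T)$ of the PASEP, which determines the shape of $T$.

\begin{theorem}[Corteel and Williams \cite{CW1}]\label{pasepthm}
In the steady state of the PASEP, the word $\tau$ has probability
$\frac{1}{Z_N}\sum_{\pr(T)=\tau}\wt(T)$.
\end{theorem}

This will follow from Theorem \ref{main}.

\section{The PT chain}\label{chain}

The chain below is that of \cite[Section 4]{CW2}; we have only given names to
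its two insertions. Let $U$ be a tableau with $r$ rows and $c$ columns.
\begin{itemize}
\item For $0\le k\le c$, form $R_k(U)$ by inserting a row of $k$ zeros so that
it becomes the lowest row of length $k$. (It is never the top row.)
\item For $1\le k\le r$, form $C_k(U)$ by inserting a column of length $k$,
reading $0,\dots,0,1$ downwards, so that it becomes the rightmost column of
length $k$.
\end{itemize}
Inserting or deleting a column or a box never changes the number of rows. The
\emph{PT chain} has state space $\PT_N$, with the following moves from a
tableau $S$.

\subsection{Entries}
If the last column of $S$ has length $1$, delete it, leaving $U$ with $c$
columns. Move to $R_c(U)$ at rate $\alpha$.

\subsection{Right hops}
Each corner of $S$ outside the top row gives one move of rate $1$.
\begin{itemize}
\item \emph{Case 1: the corner holds a $0$.} This $0$ has a $1$ above it, so
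its row, of length $k\ge1$, is all zero. Delete the row, leaving $U$, and move
to $R_{k-1}(U)$.
\item \emph{Case 2: the corner holds a superfluous $1$.} Delete the box.
\item \emph{Case 3: the corner holds the only $1$ of its column,} which has
length $k\ge2$. Delete the column, leaving $U$, and move to $C_{k-1}(U)$.
\end{itemize}

\subsection{Exits}
If the last row of $S$ is empty, delete it, leaving $U$ with $r$ rows. (It is
not the top row, since $N\ge1$.) Move to $C_r(U)$ at rate $\beta$.

\subsection{Left hops}
Each row of $S$ which is shorter than the row just above it gives one move of
rate $q$: append to that row a box holding a $1$.

\medskip
These deletions leave a $1$ in every remaining column and create no forbidden
$0$, so they produce tableaux. So do the insertions:

\begin{lemma}\label{weights}
All $R_k(U)$ and $C_k(U)$ are tableaux. They have the same weight as $U$,
except that
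\[
\wt(R_0(U))=\wt(U)/\beta\qquad\text{and}\qquad\wt(C_1(U))=\wt(U)/\alpha.
\]
A left hop from $S$ produces a tableau of weight $q\wt(S)$.
\end{lemma}

\begin{proof}
Any new $1$ lies in a corner, so it is not above or to the left of another
entry. Hence only the new row, column or box needs inspection. A new row has no
$1$. It has a restricted $0$ exactly when $k\ge1$, as its last box then lies
beneath a whole column of $U$. A new column has no restricted $0$ and no
superfluous $1$, and its $1$ is in the top row exactly when $k=1$. The $1$
added by a left hop lies beneath a whole column of $S$, so it is superfluous.
\end{proof}

\subsection{Projection to the PASEP}

\begin{proposition}\label{projection}
If $(T_t)$ is the PT chain, then $(\pr(T_t))$ is the PASEP.
\end{proposition}

\begin{proof}
The four kinds of moves from $S$ are indexed respectively by an initial
$\circ$, the factors ${\bullet}{\circ}$, a final $\bullet$, and the factors
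${\circ}{\bullet}$ of $\pr(S)$. On shapes, a right hop removes its corner, a
left hop adds one, and entries and exits act by
\[
(\lambda_1,\lambda_2,\dots)\mapsto(\lambda_1-1,\lambda_1-1,\lambda_2,\dots),
\qquad
(\lambda_1,\dots,\lambda_r,0)\mapsto(\lambda_1+1,\dots,\lambda_r+1).
\]
So $\pr$ maps the moves from $S$ bijectively to the PASEP moves from $\pr(S)$,
and it preserves rates.
\end{proof}

\section{Steady state probabilities}\label{steady}

\begin{theorem}[Corteel and Williams {\cite[Theorem 5.1]{CW2}}]\label{main}
The PT chain on $\PT_N$ has a unique stationary distribution, and converges to
it from every initial state. This distribution gives the tableau $T$
probability $\wt(T)/Z_N$.
\end{theorem}

By Proposition \ref{projection}, summing over the tableaux of one shape then
gives Theorem \ref{pasepthm}.

\begin{proof}
Define the \emph{flow} of a move from $S$ to be its rate times $\wt(S)$. The
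distribution $\wt/Z_N$ is stationary if, at every tableau, the total flow in
equals the total flow out. A directed cycle enters each tableau as often as it
leaves it. So it suffices to partition the moves into directed cycles, each
with constant flow.

\smallskip
\emph{Short cycles.} Left hops and Case 2 right hops undo each other. They
therefore pair off into cycles $S\xrightarrow{q}T\xrightarrow{1}S$, in which
both flows are $q\wt(S)$ by Lemma \ref{weights}.

\smallskip
\emph{Long cycles.} Every other move begins by deleting one of the following:
\begin{itemize}
\item a zero row, other than the top row, which is the lowest of its length
(an exit if the length is $0$, and Case 1 otherwise);
\item a column $0,\dots,0,1$ which is the rightmost of its length
(an entry if the length is $1$, and Case 3 otherwise).
\end{itemize}
Conversely, each such row or column is deleted by exactly one move, since it
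ends in a corner unless it is empty. Group these moves by the tableau
$U\in\PT_{N-1}$ left after the deletion, and say $U$ has $r$ rows and $c$
columns. The rows and columns just listed are precisely those which $R_k$ and
$C_k$ insert. So the group of $U$ consists of one move from each of the
tableaux $R_k=R_k(U)$ and $C_k=C_k(U)$. By the definition of the chain, these
moves are
\begin{equation}\label{cycle}
R_c\xrightarrow{1}R_{c-1}\xrightarrow{1}\cdots\xrightarrow{1}R_0
\xrightarrow{\beta}
C_r\xrightarrow{1}C_{r-1}\xrightarrow{1}\cdots\xrightarrow{1}C_1
\xrightarrow{\alpha}R_c.
\end{equation}
This is a cycle, and by Lemma \ref{weights} each of its moves has flow
$\wt(U)$. Hence $\wt/Z_N$ is stationary.

\smallskip
\emph{Uniqueness.} Right hops and exits can empty any state of the PASEP. By
Proposition \ref{projection}, every tableau therefore leads to one which
projects to $\circ\cdots\circ$. There is only one such tableau, a single row of
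$1$'s, and the chain stays put there with probability $1-\alpha/(N+1)>0$. So
the chain has a single closed communicating class, which is aperiodic. This
gives uniqueness and convergence.
\end{proof}

\begin{example}
Take $N=2$, and write a tableau as the list of its rows, with $\emp$ for an
empty row. The two tableaux $U=(1)$ and $U=(\emp,\emp)$ of $\PT_1$ give the
long cycles
\begin{gather*}
(1,0)\xrightarrow{1}(1,\emp)\xrightarrow{\beta}(11)\xrightarrow{\alpha}(1,0),\\
(\emp,\emp,\emp)\xrightarrow{\beta}(0,1)\xrightarrow{1}(1,\emp)
\xrightarrow{\alpha}(\emp,\emp,\emp),
\end{gather*}
with flows $1/\alpha$ and $1/\beta$. The two remaining moves form the short
cycle $(1,\emp)\xrightarrow{q}(1,1)\xrightarrow{1}(1,\emp)$, with flow
$q/(\alpha\beta)$.
\end{example}

\begin{remark}
The bounds $\alpha,\beta,q\le1$ serve only to define the discrete time chain.
In continuous time the same proof covers all $\alpha,\beta>0$ and $q\ge0$.
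Moreover, each cycle \eqref{cycle} contains exactly one entry, so in the steady
state particles enter at rate $\sum_U\wt(U)/Z_N=Z_{N-1}/Z_N$. This recovers the
formula of \cite{DEHP} for the current.
\end{remark}

\end{document}
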